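\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nueq}{\nu^{=}}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\rank}{rank}

\title{On the complexity of the Gram dimension and the realizable dimension of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gram dimension of a graph is the least $k$ such that every family of vectors indexed by its vertices can be replaced by a family in $\R^k$ with the same norms and the same inner products along the edges. Its Euclidean counterpart is the realizable dimension of Belk and Connelly. We show that computing either parameter is hard for the existential theory of the reals, and in particular NP-hard.

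More precisely, for every fixed $c\ge3$ it is $\ER$-hard to decide whether an $n$-vertex graph has Gram dimension at least $n-c$. The constant $3$ is optimal unless $\mathrm P=\ER$: we characterize the graphs of Gram dimension at least $n-2$ by a condition on the cycles of the complement, which can be tested in polynomial time. For these graphs we also prove the two equalities left open by Laurent and Varvitsiotis. Finally, we obtain the sharp bound on the Gram dimension in terms of the number of edges.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices. Two symmetric matrices indexed by $V$ are \emph{$G$-equivalent} if they agree on the diagonal and at all positions $uv\in E$. The \emph{Gram dimension} $\gd(G)$, introduced by Laurent and Varvitsiotis \cite{LV}, is the least $k$ such that every positive semidefinite matrix is $G$-equivalent to a positive semidefinite matrix of rank at most $k$. Thus every semidefinite program with sparsity pattern $G$ that attains its optimum has an optimal solution of rank at most $\gd(G)$.

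The corresponding notion for distances is due to Belk and Connelly \cite{BC}. The \emph{realizable dimension} $\ed(G)$ is the least $d\ge0$ such that, for every placement of $V$ in a Euclidean space, some placement in $\R^d$ has the same edge lengths.

Both parameters are bounded from below in terms of an invariant of van der Holst \cite{vdH}. Consider the positive semidefinite matrices $M$ with $M_{uv}=0$ for all distinct non-adjacent $u,v$. Such a matrix has the \emph{Strong Arnold Property} if $Y=0$ is the only symmetric matrix that vanishes on the diagonal and on $E$ and satisfies $MY=0$. The largest corank of a matrix with this property is denoted by $\nueq(G)$. One has
\begin{equation}\label{eq:sandwich}
\nueq(G)\le \ed(G)+1\le\gd(G),
\end{equation}
see Lemma~\ref{lem:sandwich}. Whether these three numbers always coincide is a question going back to \cite{LV}. For $k\le4$, the graphs on which they are at most $k$ have the same forbidden minors \cite{Belk,BC,vdH,LV}. Related results for tensegrities can be found in \cite{OT}.

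How hard is it to compute these parameters? All three are minor monotone, so for each fixed $k$ the graph minor theorem gives a polynomial time test for being at most $k$. In the other direction, it is NP-hard to decide whether \emph{given} edge lengths or inner products can be realized in a given dimension \cite{Saxe,Peeters,ELV}. These results say nothing about $\gd(G)$ and $\ed(G)$, which are maxima over all possible data. To our knowledge, no hardness result was known for either of them. The difficulty is that a reduction must produce graphs for which \emph{all} data have a realization of low dimension. Our main result settles this problem. Recall that $\ER$ is the class of problems that reduce in polynomial time to the solvability of a system of polynomial equations over $\R$, and that it contains NP; see \cite{SCM}.

\begin{theorem}\label{thm:hard}
Let $c\ge3$ be fixed. Given a graph $G$ on $n$ vertices, it is $\ER$-hard to distinguish the case $\nueq(G)\ge n-c$ from the case $\gd(G)<n-c$. In particular, computing any one of $\gd(G)$, $\ed(G)$ and $\nueq(G)$ is $\ER$-hard.
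\end{theorem}

Our second result shows that the problem becomes easy as soon as $c\le2$.

\begin{theorem}\label{thm:two}
Let $G$ be a graph on $n$ vertices with complement $H$. Then $\gd(G)\ge n-2$ if and only if
\begin{enumerate}
\item[(C)] every cycle of $H$ contains a vertex of degree $2$ in $H$, and every even cycle of $H$ contains two non-adjacent vertices of degree $2$ in $H$.
\end{enumerate}
This condition can be tested in polynomial time. When it holds, $\nueq(G)=\ed(G)+1=\gd(G)$.
\end{theorem}

Together with the forbidden minor theorems above, this gives equality in \eqref{eq:sandwich} for all graphs on at most eight vertices. We do not settle the question of equality in general.

Both theorems rest on the observation that the vectors at vertices of small degree can be shortened without making the problem any easier. The same observation yields a bound for graphs with few edges. The general rank bound for semidefinite programs gives $\binom{\gd(G)+1}{2}\le |V|+|E|$, see \cite{LV}. We remove the term $|V|$.

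\begin{theorem}\label{thm:edges}
Let $k\ge1$. A graph with at most $\binom{k+1}{2}$ edges has Gram dimension at most $k$, unless it consists of $K_{k+1}$ and isolated vertices.
\end{theorem}

The analogous statement for $\ed(G)$ is a theorem of Barvinok \cite{Bar95,Bar01}. It follows from Theorem~\ref{thm:edges} by \eqref{eq:sandwich}.

\subsection*{Paper organization.}
Section~\ref{sec:prelim} collects notation and standard facts. In Section~\ref{sec:hard} we prove an upper bound on the Gram dimension in terms of the complement, and deduce Theorem~\ref{thm:hard}. Theorems~\ref{thm:two} and~\ref{thm:edges} are proved in Section~\ref{sec:extreme}, and Section~\ref{sec:open} lists some questions that remain.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation.}
Graphs are finite and simple. We write $d_G(v)$ for the degree of $v$ in $G$, and $X\succeq0$ if $X$ is positive semidefinite. We call $(p_v)_{v\in V}$ \emph{Gram vectors} of $X$ if $X_{uv}=p_u\cdot p_v$ for all $u,v$.

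An \emph{orthogonal representation} of a graph $H$ in $\R^c$, or \emph{representation} for short, assigns to each vertex $v$ a vector $w_v\in\R^c$ such that $w_u\cdot w_v=0$ for all $uv\in E(H)$. Zero vectors are allowed; if none occurs, the representation is \emph{nowhere zero}. A \emph{stress} of $w$ is a symmetric matrix $Y$ whose nonzero entries all lie at edges of $H$, and which satisfies
\[
\sum_u Y_{vu}w_u=0\qquad\text{for every vertex }v .
\]
We say that $w$ is \emph{stress-free} if its only stress is $0$. Multiplying the vectors by nonzero scalars preserves this property.

\subsection*{Some results on orthogonal representations.}
Let $M$ be the Gram matrix of $w$. Then $MY=0$ if and only if $\sum_uY_{vu}w_u=0$ for all $v$. Hence the definition of $\nueq$ can be restated as follows.

\begin{lemma}\label{lem:sap}
An $n$-vertex graph $G$ satisfies $\nueq(G)\ge n-c$ if and only if its complement has a stress-free representation in $\R^c$.
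\end{lemma}

We use two ways of showing that a stress vanishes. Both are immediate from the definition.

\begin{lemma}\label{lem:stress}
Let $Y$ be a stress of a representation $w$ of $H$.
\begin{enumerate}
\item If the neighbours of $v$ have linearly independent vectors, then $Y$ vanishes on all edges at $v$. In particular, adding such a vertex to a stress-free representation keeps it stress-free.
\item If $w(t)$ is any differentiable family of vectors with $w(0)=w$, then
\[
\sum_{uv\in E(H)}Y_{uv}\,\frac{d}{dt}\Big|_{t=0}\,w_u(t)\cdot w_v(t)=0 .
\]
\end{enumerate}
\end{lemma}

The second inequality in the next lemma is proved in \cite[Section~2.3]{LV}, by an argument of Schrijver. The first is a form of Connelly's super stability theorem \cite{Connelly} (compare \cite{OT}), and we include a proof.

\begin{lemma}\label{lem:sandwich}
Every graph $G$ satisfies $\nueq(G)\le\ed(G)+1\le\gd(G)$.
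\end{lemma}

\begin{proof}
We prove the first inequality by induction on $n$, the case $n=1$ being trivial. Put $k=\nueq(G)$, and let $w$ be a stress-free representation of the complement that spans $\R^{n-k}$. If some $w_v$ is not in the span of the other vectors, then deleting $v$ leaves a stress-free representation in dimension $n-k-1$. So $\nueq(G-v)\ge k$, and $\ed(G)\ge\ed(G-v)\ge k-1$ by induction.

Otherwise the vectors have a linear dependency with no zero coefficient, and after rescaling $\sum_vw_v=0$. Their Gram matrix $M$ then satisfies $M\one=0$. Let $X$ be the orthogonal projection onto $\ker M$. Its Gram vectors $p_v$ have an affine hull of dimension at least $k-1$. Let $(p'_v)$ be a placement with the same edge lengths, and let $X'$ be its Gram matrix. Since $M\one=0$,
\[
\langle M,X'\rangle=-\sum_{uv\in E}M_{uv}\|p'_u-p'_v\|^2=\langle M,X\rangle=0,
\]
and so $MX'=0$. Let $z$ be the diagonal of $X'-X$, and put $Y=X'-X-\frac12(z\one^T+\one z^T)$. Then $2Y_{uv}=\|p_u-p_v\|^2-\|p'_u-p'_v\|^2$, so $Y$ vanishes on the diagonal and on $E$. The matrices $M$ and $Y$ have disjoint supports, so $MY=-\frac12Mz\one^T$ has zero diagonal. Thus $Mz=0$ and $MY=0$, which forces $Y=0$. Hence $p'$ is congruent to $p$, and $\ed(G)\ge k-1$.
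\end{proof}

\subsection*{A hard problem.}
We will reduce from the following problem. Working with a doubly exponentially small gap is a standard device, see \cite{SS}.

\begin{lemma}\label{lem:source}
The following problem is $\ER$-hard. We are given $f\in\mathbb Z[t_1,\dots,t_N]$ of degree at most $4$ and an integer $m\ge 1$ in unary. We must distinguish the case that $f$ has a zero in $[0,1]^N$ from the case that $f\ge2^{-2^m}$ on $[0,1]^N$.
\end{lemma}

\begin{proof}
Abrahamsen, Adamaszek and Miltzow \cite{AAM} proved that it is $\ER$-hard to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$. Substitute $(1+3t_i)/2$ for the $i$th variable, clear denominators, and let $f$ be the sum of the squares of the resulting polynomials. The system is solvable if and only if $f$ has a zero in $[0,1]^N$.

By a theorem of Jeronimo, Perrucci and Tsigaridas \cite[Theorem~1.1]{JPT}, there is an absolute constant $C$ with the following property. If an integer polynomial of degree at most $4$ has coefficients of absolute value at most $B$, where $B\ge2$, and is positive on $[0,1]^N$, then it is at least $B^{-2^{CN}}$ there. So we may take $m=\lceil CN+\log_2\log_2B\rceil$.
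\end{proof}

\section{Hardness of computing the Gram dimension}\label{sec:hard}

The proof of Theorem~\ref{thm:hard} has two parts. Lemma~\ref{lem:key} shows that large Gram dimension forces the complement to have a representation in low dimension in which no vertex of large degree receives the zero vector. Lemma~\ref{lem:reduction} constructs graphs that either have a stress-free representation in $\R^3$, or have no nowhere zero representation in $\R^3$ at all. By Lemma~\ref{lem:sap}, the first case gives a lower bound on $\nueq$. After we attach some leaves, the second gives an upper bound on $\gd$.

We begin with a variant of the familiar fact that a vertex of small degree can be rotated about its neighbours \cite{Belk,BC,LV}.

\begin{lemma}\label{lem:lengthen}
Let $U$ be a set of vertices of degree less than $k$ in $G$, and let $D\succeq0$ be a diagonal matrix supported on $U$. If $X\succeq0$ has rank at most $k$, then $X+D$ is $G$-equivalent to a positive semidefinite matrix of rank at most $k$.
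\end{lemma}

\begin{proof}
Take Gram vectors of $X$ in $\R^k$ and treat the vertices $v\in U$ one at a time. Choose a unit vector $y$ orthogonal to the current vectors of all neighbours of $v$. Replace $p_v$ by $p_v+sy$, where $s$ is chosen so that the squared norm increases by $D_{vv}$. No inner product along an edge changes.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{lem:key}
Let $G$ be a graph on $n$ vertices with complement $H$, and let $\gd(G)=n-c$. Then $H$ has a representation $w$ in $\R^c$ such that
\begin{enumerate}
\item $w_v\ne0$ for every vertex $v$ with $d_H(v)>c$, and
\item if $w$ spans $\R^c$, then $w$ is stress-free.
\end{enumerate}
\end{lemma}

The idea is as follows. We start from a matrix that has no equivalent matrix of low rank, and we decrease its diagonal entries at the vertices of small degree in $G$ as far as possible. By Lemma~\ref{lem:lengthen}, this cannot create an equivalent matrix of low rank. The dual solution of this minimization problem is the Gram matrix of the representation we want. Dual solutions were used to bound realizable and Gram dimensions by So and Ye \cite{SY} and by Laurent and Varvitsiotis \cite{LV}, who optimize the entry at a single non-edge. Optimizing the diagonal is what provides property~(1).

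\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $k=n-c-1$. Call a positive semidefinite matrix \emph{flat} if it is $G$-equivalent to a positive semidefinite matrix of rank at most $k$. The flat matrices form a closed set, since a positive semidefinite matrix is bounded in terms of its diagonal. As $\gd(G)>k$, there is therefore a positive definite matrix $A$ that is not flat.

Let $U=\{v: d_H(v)>c\}$. Every $v\in U$ has $d_G(v)\le n-2-c<k$. Consider the semidefinite program
\begin{equation}\label{eq:sdp}
\text{minimize }\sum_{v\in U}X_{vv}\quad\text{subject to}\quad X\succeq0,\qquad
\begin{cases}
X_{uv}=A_{uv} & (uv\in E),\\
X_{vv}=A_{vv} & (v\notin U),\\
X_{vv}\le A_{vv} & (v\in U).
\end{cases}
\end{equation}
Its feasible set is compact and nonempty, so it has an optimal solution $X$. Every feasible matrix has rank at least $k+1=n-c$, since otherwise $A$ would be flat by Lemma~\ref{lem:lengthen}.

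Slightly decreasing the entries $A_{vv}$ for $v\in U$ gives a strictly feasible point. Hence strong duality holds and the dual optimum is attained. This provides multipliers $\mu_v\ge0$ for $v\in U$ and a matrix $\Omega\succeq0$ with
\[
\Omega X=0,\qquad \Omega_{uv}=0\quad(uv\in E(H)),\qquad \Omega_{vv}=1+\mu_v\quad(v\in U).
\]
As $\rank X\ge n-c$, we have $\rank\Omega\le c$. Let $w_v\in\R^c$ be Gram vectors of $\Omega$. They form a representation of $H$ that satisfies~(1).

Suppose that $w$ spans $\R^c$ and has a stress $Y\ne0$. Then $\rank\Omega=c$, so $\rank X=n-c$ and the range of $X$ equals $\ker\Omega$. Since $\Omega Y=0$, the range of $Y$ is contained in that of $X$. Moreover $Y$ has trace zero, and hence a negative eigenvalue. So there is a largest $t>0$ with $X+tY\succeq0$, and for this $t$ the rank of $X+tY$ is less than $n-c$. But $Y$ vanishes on the diagonal and on $E$, so $X+tY$ is feasible. This contradiction proves~(2).
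\end{proof}

We now turn to the construction of the hard instances.

\begin{lemma}\label{lem:reduction}
Given $f$ and $m$ as in Lemma~\ref{lem:source}, one can construct in polynomial time a graph $H_0$ with the following properties.
\begin{enumerate}
\item If $f$ has a zero in $[0,1]^N$, then $H_0$ has a stress-free nowhere zero representation in $\R^3$.
\item If $f\ge2^{-2^m}$ on $[0,1]^N$, then $H_0$ has no nowhere zero representation in $\R^3$.
\end{enumerate}
\end{lemma}

We will encode arithmetic by von Staudt constructions, as in the work of Mn\"ev and Shor \cite{Mnev,Shor}. Two points need care: we have no direct way to forbid two vectors from being parallel, and the intended representation must be stress-free. We first build a frame that cannot degenerate.

To \emph{attach a separator} to two vertices $a,b$ means to add six new vertices $r_1,r_2,s_1,s_2,t_1,t_2$, together with the edge $r_1r_2$ and, for $i=1,2$, the triangle $r_is_it_i$ and the edges $as_i$ and $bt_i$. This configuration is due to Kochen and Specker \cite{KS}, and the bound in part~(1) below is well known in the study of quantum contextuality, see \cite{Clifton}. To lighten notation, we use the same letter for a vertex and its vector.

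\begin{lemma}\label{lem:separator}
Let $H'$ be obtained from $H$ by attaching a separator to $a,b$, and let $\kappa$ denote the cosine of the angle between $a$ and $b$.
\begin{enumerate}
\item Every nowhere zero representation of $H'$ in $\R^3$ has $|\kappa|\le1/3$.
\item Every stress-free nowhere zero representation of $H$ in $\R^3$ with $0<|\kappa|<1/3$ extends to a stress-free nowhere zero representation of $H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling, $a$ and $b$ are unit vectors and $\kappa\ge0$. Consider the quadratic form
\[
Q(r)=(a\times r)\cdot(b\times r)=\kappa\|r\|^2-(a\cdot r)(b\cdot r).
\]
Its eigenvalues are $(\kappa+1)/2$, $\kappa$ and $(\kappa-1)/2$, and its trace is $2\kappa$.

For (1), note that $r_i,s_i,t_i$ is an orthogonal basis in which $a$ has no $s_i$-component and $b$ has no $t_i$-component. Hence $Q(r_1)=Q(r_2)=0$. A unit vector $r_3$ orthogonal to $r_1$ and $r_2$ therefore satisfies $Q(r_3)=2\kappa$. So $2\kappa\le(\kappa+1)/2$, that is, $\kappa\le1/3$.

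For (2), the number $2\kappa$ lies between the extreme eigenvalues, so we can choose a unit vector $r_3$ with $Q(r_3)=2\kappa$. The restriction of $Q$ to $r_3^\perp$ has trace zero, so this plane has an orthonormal basis $r_1,r_2$ with $Q(r_1)=Q(r_2)=0$. Neither $r_i$ is parallel to $a$ or $b$, since the other one would then have $Q$-value $\kappa\ne0$. Setting $s_i=a\times r_i$ and $t_i=b\times r_i$ gives a nowhere zero representation of $H'$.

Let $(Q_{ij})$ be the matrix of $Q$ in the basis $r_1,r_2,r_3$. Since $Q$ is nondegenerate, it does not vanish on a plane, and so $Q_{12}\ne0$. Since $2\kappa$ is not an eigenvalue, $r_3$ is not an eigenvector, and so $Q_{13}$ and $Q_{23}$ are not both zero. Now rotate the basis $r_1,r_2,r_3$, recompute $s_i$ and $t_i$ by the same formulas, and keep all other vectors fixed. The only inner products along edges that change are $s_i\cdot t_i=Q(r_i)$ for $i=1,2$. Under rotations in the three coordinate planes, this pair has derivatives
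\[
(2Q_{12},-2Q_{12}),\qquad(2Q_{13},0),\qquad(0,2Q_{23}),
\]
which span $\R^2$. By Lemma~\ref{lem:stress}(2), every stress vanishes on $s_1t_1$ and $s_2t_2$. Once these two edges are removed, the new vertices can be added in the order $r_1,r_2,s_1,s_2,t_1,t_2$, each with linearly independent earlier neighbours. So every stress vanishes by Lemma~\ref{lem:stress}(1).
\end{proof}

To \emph{attach a wheel} to an edge $ha_0$ means to add four new neighbours $a_1,\dots,a_4$ of $h$, and to attach a separator to each of the five pairs $a_i,a_{i+1}$, with indices taken modulo $5$.

\begin{corollary}\label{cor:wheel}
Let $H'$ be obtained from $H$ by attaching a wheel to $ha_0$. In every nowhere zero representation of $H'$ in $\R^3$, the vectors $a_0$ and $a_1$ are neither parallel nor orthogonal. Moreover, every stress-free nowhere zero representation of $H$ in $\R^3$ extends to one of $H'$.
\end{corollary}

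\begin{proof}
The vectors $a_i$ lie in the plane $h^\perp$. Orient this plane, and let $\theta_i\in[0^\circ,180^\circ)$ be the angle from the line of $a_i$ to the line of $a_{i+1}$. As $\cos70^\circ>1/3$, Lemma~\ref{lem:separator}(1) gives $70^\circ<\theta_i<110^\circ$. The sum of the five angles is a multiple of $180^\circ$, so it is $360^\circ$ or $540^\circ$. In the first case $\theta_0<80^\circ$, and in the second $\theta_0>100^\circ$. This proves the first claim.

For the second, choose $a_1,\dots,a_4$ so that all five angles are $72^\circ$. Since $0<\cos72^\circ<1/3$, we may apply Lemma~\ref{lem:stress}(1) and then Lemma~\ref{lem:separator}(2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We build $H_0$ in four steps. After each step we describe what an arbitrary nowhere zero representation in $\R^3$ of the current graph looks like.

\medskip\noindent\textbf{Step 1: the frame.}
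Start with a triangle $e_1e_2e_3$. Attach one wheel with $(h,a_0)=(e_2,e_3)$ and another with $(h,a_0)=(e_1,e_3)$, and call their vertices $a_1$ respectively $u$ and $u'$. By Corollary~\ref{cor:wheel}, after an isometry and a rescaling, $e_1,e_2,e_3$ is the standard basis and
\[
u=(\alpha,0,1),\qquad u'=(0,\beta,1),\qquad\text{with }\alpha\beta\ne0 .
\]
We regard a nonzero multiple of $(\alpha x,\beta y,1)$ as the point $(x,y)$ of the projective plane. A nonzero multiple of $(\alpha x,\beta y,0)$ is the point at infinity in direction $(x,y)$. A vector also represents a line, namely the set of points orthogonal to it. As points, $e_1$ and $e_2$ are the horizontal and vertical directions, while $e_3$, $u$ and $u'$ are $(0,0)$, $(1,0)$ and $(0,1)$. As lines, $e_1$, $e_2$ and $e_3$ are the $y$-axis, the $x$-axis and the line at infinity. We say that a vertex \emph{carries} the number $x$ if it is the point $(x,0)$. So $e_3$ carries $0$ and $u$ carries $1$.

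For vertices $p$ and $q$, let $[p,q]$ denote a new vertex joined to $p$ and $q$. We use this operation only when $p$ and $q$ are linearly independent in every nowhere zero representation. Then $[p,q]$ is a nonzero multiple of $p\times q$. It is the line through two distinct points, or the common point of two distinct lines.

\medskip\noindent\textbf{Step 2: variables.}
For each of $N+1$ variables $t_0,t_1,\dots,t_N$, add a new vertex $\ell$ joined to $e_3$. Up to scaling, $\ell=(\cos\theta,\sin\theta,0)$ for some $\theta$, so $\ell$ is not parallel to $u$. The vertex $g=[[u,\ell],\ell]$ is a nonzero multiple of
\[
u-(u\cdot\ell)\ell=(\alpha\sin^2\theta,\,-\alpha\sin\theta\cos\theta,\,1).
\]
Hence $[[g,e_2],e_2]$ carries $\sin^2\theta$. We take this number as the value of the variable. It always lies in $[0,1]$, and every value in $[0,1]$ occurs for a suitable $\theta$.

\medskip\noindent\textbf{Step 3: arithmetic.}
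Let $p$ and $q$ carry $x$ and $y$. Then $\delta(p)=[[p,u'],e_3]$ is the point at infinity in direction $(x,-1)$, and $\lambda=[u',e_1]$ is the horizontal line through $(0,1)$. The vertices
\[
q'=[[q,e_2],\lambda]\qquad\text{and}\qquad q''=[[q,\delta(u)],e_1]
\]
are the points $(y,1)$ and $(0,y)$. Consequently,
\[
[[q',\delta(p)],e_2]\ \text{ carries }x+y,\qquad\text{and}\qquad[[q'',\delta(p)],e_2]\ \text{ carries }xy .
\]
These operations do not degenerate for any real $x,y$. Indeed, every join is either of $(x,0)$ with $(0,1)$, or of a finite point with a point at infinity. Every intersection is either of a finite line with the line at infinity, or of two finite lines with different directions.

\medskip\noindent\textbf{Step 4: the equation.}
Write $f=f_+-f_-$, where $f_+$ and $f_-$ have nonnegative integer coefficients. Let $K=2^{2^m}$, which is obtained from $1+1$ by $m$ squarings. With polynomially many operations from Step~3, construct distinct vertices $p$ and $q$ carrying
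\[
P=2Kf_+(t_1,\dots,t_N)+2t_0\qquad\text{and}\qquad R=2Kf_-(t_1,\dots,t_N)+1 .
\]
Finally, add the vertex $[q,e_2]$ and one more edge $e^*$, joining it to $p$. This completes $H_0$. The ends of $e^*$ are nonzero multiples of $(\alpha P,0,1)$ and $(-1,0,\alpha R)$. So their inner product is a nonzero multiple of
\begin{equation}\label{eq:final}
P-R=2Kf(t_1,\dots,t_N)+2t_0-1 .
\end{equation}

If $f\ge1/K$ on $[0,1]^N$, then \eqref{eq:final} is at least $1$ for all values of the variables. The ends of $e^*$ are then never orthogonal, which proves~(2).

Now suppose that $f$ has a zero in $[0,1]^N$. By Corollary~\ref{cor:wheel}, the graph from Step~1 has a stress-free nowhere zero representation. Choose the vectors $\ell$ so that $(t_1,\dots,t_N)$ is a zero of $f$, and so that the angle $\theta$ belonging to $t_0$ is $\pi/4$. Give each vertex of the form $[\,\cdot\,,\cdot\,]$ the cross product of its two arguments. By Lemma~\ref{lem:stress}(1), this is a stress-free nowhere zero representation of $H_0-e^*$. Since $t_0=1/2$, the expression \eqref{eq:final} vanishes, and so we have a representation of $H_0$.

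Let $Y$ be a stress of it. Vary the angle $\theta$ of $t_0$, and recompute all cross products. All inner products along edges other than $e^*$ remain zero. The inner product along $e^*$ is a smooth nonvanishing multiple of $2\sin^2\theta-1$, so its derivative at $\pi/4$ is not zero. By Lemma~\ref{lem:stress}(2), $Y$ vanishes on $e^*$. It is therefore a stress of $H_0-e^*$, and so $Y=0$. This proves~(1).
\end{proof}

We can now combine the two parts.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
First let $c=3$. Given $f$ and $m$ as in Lemma~\ref{lem:source}, let $H_0$ be the graph from Lemma~\ref{lem:reduction}. Obtain $H$ by attaching four new leaves to every vertex of $H_0$. Let $G$ be the complement of $H$, and let $n$ be its number of vertices.

Suppose that $f$ has a zero in $[0,1]^N$. Take a stress-free nowhere zero representation of $H_0$ in $\R^3$, and give each leaf any vector orthogonal to that of its neighbour. The result is stress-free by Lemma~\ref{lem:stress}(1). Hence $\nueq(G)\ge n-3$ by Lemma~\ref{lem:sap}.

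Suppose instead that $f\ge2^{-2^m}$ on $[0,1]^N$, and assume that $\gd(G)=n-c'$ with $c'\le3$. Every vertex of $H_0$ has degree greater than $c'$ in $H$. So Lemma~\ref{lem:key} gives a nowhere zero representation of $H_0$ in $\R^{c'}\subseteq\R^3$, contrary to Lemma~\ref{lem:reduction}. Hence $\gd(G)<n-3$.

For $c>3$, add $c-3$ isolated vertices to $G$. This does not change $\gd(G)$, and it does not decrease the minor monotone parameter $\nueq(G)$. The last assertion of the theorem follows from Lemma~\ref{lem:sandwich}.
\end{proof}

\section{Large Gram dimension and few edges}\label{sec:extreme}

To prove Theorem~\ref{thm:two}, we first determine which graphs have a stress-free representation in the plane.

\begin{lemma}\label{lem:plane}
A graph $H$ has a stress-free representation in $\R^2$ if and only if it satisfies \textup{(C)}. This can be tested in polynomial time.
\end{lemma}

\begin{proof}
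Let $w$ be a stress-free representation in $\R^2$, and let $Z=\{z:w_z=0\}$. The neighbours of any $z\in Z$ have linearly independent vectors, since a dependency would give a stress supported on the edges at $z$. So $Z$ is an independent set of vertices of degree at most $2$.

Along a path in $H-Z$, the vectors alternate between two perpendicular lines. A cycle in $H-Z$ would therefore be even. After rescaling, its vectors would take only two values, and alternating signs on its edges would form a stress. Hence every cycle meets $Z$. If an even cycle met $Z$ in a single vertex $z$, the two neighbours of $z$ would have parallel vectors, which is impossible. This proves~(C).

Conversely, suppose that (C) holds, and let $B$ be the set of vertices of degree at least $3$. Each component of $H-B$ is a path or a cycle; number its vertices $x_1,\dots,x_j$ in order. Let $Z$ consist of the vertices $x_i$ with $i$ odd, except for the last vertex $x_j$ of an odd cycle. Then $Z$ is independent, and every vertex outside $B\cup Z$ has degree at most $1$ in $H-Z$. We claim that
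\begin{enumerate}
\item[(a)] $H-Z$ is a forest, and
\item[(b)] no $z\in Z$ has two neighbours at even distance in the same tree of $H-Z$.
\end{enumerate}
A cycle of $H-Z$ would lie in $B$, contrary to (C), so (a) holds. If (b) fails, then $z$ and a path in $H-Z$ form an even cycle. The inner vertices of this path lie in $B$. By (C), both neighbours of $z$ then have degree $2$, and each of them has its other neighbour in $B$. So the component of $z$ in $H-B$ is a path $x_1x_2x_3$ with $z=x_2$. This contradicts $z\in Z$.

Given (a) and (b), choose a pair of perpendicular lines for each tree of $H-Z$, all these lines being distinct. Place nonzero vectors alternately on the two lines, and put $w_z=0$ for $z\in Z$. By (b), the neighbours of each $z\in Z$ have linearly independent vectors. By Lemma~\ref{lem:stress}(1), every stress vanishes on the edges at $Z$, and then also on the forest, as we see by removing one leaf at a time. So $w$ is stress-free.

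We have shown that (C) is equivalent to (a) and (b) together, and these are easily tested in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If (C) holds, then $\gd(G)\ge\nueq(G)\ge n-2$ by Lemmas~\ref{lem:plane}, \ref{lem:sap} and~\ref{lem:sandwich}.

Conversely, let $\gd(G)=n-c$ with $c\le2$. It suffices to show that $H$ has a stress-free representation in $\R^c$. Then (C) holds by Lemma~\ref{lem:plane}, and the three parameters coincide by Lemmas~\ref{lem:sap} and~\ref{lem:sandwich}. Let $w$ be the representation given by Lemma~\ref{lem:key}. If $w$ spans $\R^c$, which is always so when $c=0$, we are done. Two cases remain.

\medskip\noindent\textbf{Case 1: $c=1$ and $w=0$.}
Then $H$ has maximum degree at most $1$. Assign the number $0$ to one end of each edge and $1$ to all other vertices. This is a stress-free representation in $\R$.

\medskip\noindent\textbf{Case 2: $c=2$ and $w$ lies in a line.}
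The vertices of degree at least $3$ have nonzero parallel vectors, so no two of them are adjacent. If a cycle contains such a vertex, then its two neighbours on the cycle have degree $2$, and they are non-adjacent unless the cycle is a triangle. Any other cycle consists of vertices of degree $2$. So (C) holds, and Lemma~\ref{lem:plane} applies.
\end{proof}

\begin{corollary}
Every graph on at most eight vertices satisfies $\nueq(G)=\ed(G)+1=\gd(G)$.
\end{corollary}

\begin{proof}
For $k\le4$ we have $\gd(G)\le k$ if and only if $\nueq(G)\le k$, by \cite{vdH,LV}. This gives equality whenever $\gd(G)\le5$. Otherwise $\gd(G)\ge n-2$, and Theorem~\ref{thm:two} applies.
\end{proof}

For Theorem~\ref{thm:edges} we return to the program \eqref{eq:sdp} and apply the usual dimension count of Barvinok \cite{Bar95}. The point is that at an optimal solution, the diagonal constraints at vertices of small degree need not be counted.

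\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Let $|E|\le\binom{k+1}{2}$, and let $U$ be the set of vertices of degree less than $k$. Then $k|V\setminus U|\le2|E|\le k(k+1)$. So $|V\setminus U|\le k+1$, with equality only if $G$ consists of $K_{k+1}$ and isolated vertices. We may therefore assume that $|V\setminus U|\le k$.

Let $A\succeq0$ be arbitrary, and consider \eqref{eq:sdp} with this $A$ and $U$. Choose an optimal solution $X$ of least rank $r$, with Gram vectors $p_v$ spanning $\R^r$. For $v\in U$, the vector $p_v$ lies in the span of the vectors of its neighbours. Otherwise we could project it onto that span, which would keep $X$ feasible and decrease the objective.

Suppose that $r\ge k+1$. Then
\[
\binom{r+1}{2}\ge\binom{k+1}{2}+k+1>|E|+|V\setminus U| .
\]
So there is a nonzero symmetric $r\times r$ matrix $S$ with $p_u^TSp_v=0$ for all $uv\in E$ and $p_v^TSp_v=0$ for all $v\notin U$. By the previous paragraph, $p_v^TSp_v=0$ holds for $v\in U$ as well. Choose $t\in\R$ such that $I+tS$ is positive semidefinite and singular. The matrix with entries $p_u^T(I+tS)p_v$ is then an optimal solution of rank less than $r$, a contradiction.

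Hence $r\le k$. By Lemma~\ref{lem:lengthen}, $A$ is $G$-equivalent to a positive semidefinite matrix of rank at most $k$.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection*{Equality of the three parameters.}
It remains open whether equality always holds in \eqref{eq:sandwich}. Lemma~\ref{lem:key} restricts the possible counterexamples. If $\gd(G)=n-c>\nueq(G)$, then the vertices of degree greater than $c$ in the complement induce a graph with a nowhere zero representation in $\R^{c-1}$. In the first open case, $c=3$, this induced graph must be bipartite.

\subsection*{Membership in $\ER$.}
The statement $\nueq(G)\ge k$ is in $\ER$, as one can guess a representation together with a left inverse of the linear system defining its stresses. So this problem is $\ER$-complete by Theorem~\ref{thm:hard}. The statement $\gd(G)\ge k$ involves an alternation of quantifiers, and we do not know whether it is in $\ER$. This would follow from equality in \eqref{eq:sandwich}.

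\subsection*{Sparse graphs.}
The graphs in our reduction are nearly complete. It would be interesting to know whether the Gram dimension remains hard to compute for graphs of bounded degree, or for planar graphs, on which it is unbounded \cite{LV}.

\end{document}
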